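\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sll}{\mathfrak{sl}(2)}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Existence of symmetric biderivations of Lie algebras with values in arbitrary modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
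Bajo, Benayadi and Oubba proved that, in characteristic zero, a finite-dimensional perfect Lie algebra has no nonzero symmetric biderivation with values in a finite-dimensional module. We give a necessary and sufficient condition for the existence of such a map, for an arbitrary Lie algebra and an arbitrary module over a field of characteristic $p\ne2$. For a module without invariants, the condition is that the standard polynomial of degree three annihilates a nonzero vector. We also describe all symmetric biderivations of finitely generated perfect Lie algebras. It follows that the theorem of Bajo, Benayadi and Oubba fails in odd characteristic exactly for the perfect algebras that acquire a subalgebra of codimension one over the algebraic closure. It remains true for modules of dimension less than $p-1$, and this bound is sharp.
\end{abstract}

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\K$ of characteristic $p\ge0$ and let $M$ be a $\g$-module. A linear map $D:\g\to M$ is a {\it derivation} if $D([x,y])=xD(y)-yD(x)$ for all $x,y\in\g$. A {\it symmetric biderivation} is a symmetric bilinear map $\varphi:\g\times\g\to M$ which is a derivation in each argument. We denote by $\B(\g,M)$ the space of these maps and by $M^\g$ the space of invariants of $M$. For the adjoint module, symmetric biderivations are the {\it $A_{BD}$-structures} studied in \cite{BO,BBO}, and they include the commutative post-Lie structures of \cite{BM}.

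Bre\v{s}ar and Zhao \cite{BZ} determined the skew-symmetric biderivations of a perfect Lie algebra when $p\ne2$ and $M^\g=0$. They also found nonzero symmetric biderivations of $\sll$ with values in certain infinite-dimensional modules. Several vanishing theorems followed. Chen, Yao and Zhao \cite{CYZ} treated the adjoint module of the classical simple Lie algebras with nondegenerate Killing form ($p\ne2,3$) and of the Lie algebras of polynomial vector fields ($p=0$). Liu, Liu and Zhao \cite{LLZ} treated finite-dimensional modules of complex semisimple Lie algebras. Finally, Bajo, Benayadi and Oubba \cite{BBO} answered a question of Bre\v{s}ar and Zhao by proving that $\B(\g,M)=0$ whenever $p=0$, $\g$ is perfect, and $\g$ and $M$ are finite-dimensional. Their proof rests on the Levi decomposition, Whitehead's lemma and the Jacobson--Morozov theorem.

Our goal is to replace the hypotheses of that theorem by a necessary and sufficient condition. Put
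$$M_s=\{m\in M\ :\ ([x,y]z+[y,z]x+[z,x]y)\,m=0\ \text{ for all }x,y,z\in\g\}.$$
Let $p\ne2$, and let $\g$ and $M$ have any dimension. Our main result, Theorem \ref{main}, says that
$$\B(\g,M)\ne0\iff\begin{cases}M_s\ne0&\text{if $\g$ is not perfect,}\\ M_s\ne M^\g&\text{if $\g$ is perfect.}\end{cases}$$
The only exception occurs when $p=3$, $\g$ is perfect and $M^\g\ne0$. There the condition is necessary but not sufficient, and the exact criterion is Corollary \ref{exact}. The biderivations are produced by explicit formulas. One of these formulas gives all of them when $\g$ is perfect and either $\g$ is finitely generated or $M$ is finite-dimensional (Theorem \ref{descr}). We deduce that a finitely generated Lie algebra has a nonzero symmetric biderivation with values in some module if and only if it has a subalgebra of codimension one after a field extension (Theorem \ref{codim}). This settles the question answered in \cite{BBO} over every field. We also find the optimal range of dimensions in which the theorem of \cite{BBO} survives in odd characteristic (Corollary \ref{sharp}).

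Some of our tools have earlier sources. Symmetric biderivations are commutative $2$-cocycles \cite[Lemma 2.3]{CYZ}, and Dzhumadil'daev and Zusmanovich \cite{DZ} related such cocycles to subalgebras of codimension one and to the standard Lie identity of degree five; see also \cite{Weak}. The idea of generating a commutative algebra by the operators $\omega(x,y,z)$ defined below comes from Razmyslov's work on that identity \cite[\S46]{Raz}, \cite{PR}. We prove the properties of these operators that we need, and we do not use the theorem of \cite{BBO}.

Section \ref{gen} shows that our condition is necessary, and Section \ref{constr} that it is sufficient. Section \ref{perf} describes the symmetric biderivations of perfect Lie algebras, and Section \ref{fin} contains the applications. In characteristic two the bracket is itself a symmetric biderivation, so the problem changes. For that case we prove in Section \ref{two} only one implication, and only for finite-dimensional $\g$.

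\section{Some generalities on symmetric biderivations}\label{gen}

Unless otherwise stated, $p\ne2$ and vector spaces may have infinite dimension. We write $\g'=[\g,\g]$ and $\g''=[\g',\g']$. Juxtaposition denotes the product in the enveloping algebra $U$ of $\g$, or its action on a module. We put $I=U\g$ and $\{u,v\}=uv+vu$. The symbol $\cyc$ denotes the sum over the three cyclic permutations of $x,y,z$.

\begin{definition}
The {\it standard polynomial of degree three} is the alternating trilinear map
$$s(x,y,z)=\cyc[x,y]z=\cyc z[x,y]\in U,\qquad x,y,z\in\g.$$
We denote by $J\subset I$ the left ideal of $U$ generated by its values.
\end{definition}

The span of the values of $s$ is stable under $\ad\,\g$, so $J$ is a two-sided ideal. Hence $M_s=\{m\in M: Jm=0\}$ is a submodule of $M$. It contains $M^{\g'}$, and therefore $M^\g$. We also define operators on $\g$ by
$$\omega(x,y,z)u=-\frac12\cyc\,[[x,y],[z,u]].$$
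Thus $-2\omega(x,y,z)$ is the action of $s(x,y,z)$ on the adjoint module, and $\omega$ is alternating. For vector fields on a line, $\omega(x,y,z)$ is multiplication by the Wronskian of $x,y,z$.

\begin{lemma}\label{omega}
For all $x,y,z,u\in\g$ we have
\begin{enumerate}
\item[{\rm(1)}] $\omega(x,y,z)u-\omega(x,y,u)z=-[[x,y],[z,u]]$,
\item[{\rm(2)}] $\omega(x,y,z)u=\cyc\omega(x,y,u)z$,
\item[{\rm(3)}] $\omega(x,y,z)u\equiv\cyc zu[x,y]$ modulo $J$.
\end{enumerate}
In particular, the elements $\omega(x,y,z)u$ span $\g''$.
\end{lemma}

\begin{proof}
Exchanging $z$ and $u$ changes the sign of $[[x,y],[z,u]]$ and exchanges the other two terms in the definition of $\omega$. This gives (1), which is also recorded in \cite[Lemma 2.1]{Solv}, and the last assertion. The cyclic sum of (1) is $3\omega(x,y,z)u-\cyc\omega(x,y,u)z=2\omega(x,y,z)u$, which is (2).

Expanding the standard polynomial of degree four in two ways, we get
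$$\cyc\{[x,y],[z,u]\}=x\,s(y,z,u)-y\,s(x,z,u)+z\,s(x,y,u)-u\,s(x,y,z)\in J.$$
Therefore $\omega(x,y,z)u\equiv\cyc[z,u][x,y]=\cyc zu[x,y]-u\,s(x,y,z)$, and (3) follows.
\end{proof}

Every derivation $D:\g\to M$ extends uniquely to a homomorphism of left $U$-modules $\widehat D:I\to M$. Indeed, $M\oplus\K$ is a $\g$-module for $x(m,t)=(xm+tD(x),0)$, and we take $\widehat D(w)=w(0,1)$.

\begin{definition}
A derivation $D:\g\to M$ is {\it special} if $\cyc[x,y]D(z)=0$ for all $x,y,z\in\g$, that is, if $\widehat D(J)=0$.
\end{definition}

A special derivation takes its values in $M_s$, since $J\widehat D(I)=\widehat D(JI)=0$. For $m\in M_s$, the inner derivation $u\mapsto um$ is special.

\begin{proposition}\label{nec}
Let $\varphi\in\B(\g,M)$. For all $x,y,z,u\in\g$,
\begin{equation}\label{cocycle}
\cyc\varphi([x,y],z)=0,
\end{equation}
\begin{equation}\label{second}
\cyc\varphi([[x,y],u],z)=0,
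\end{equation}
and the derivation $\varphi(\cdot,u)$ is special. In particular, $\varphi(\g,\g)\subset M_s$.
\end{proposition}

\begin{proof}
The left side of \eqref{cocycle} is $\cyc(x\varphi(y,z)-y\varphi(x,z))$, which vanishes by symmetry. Let $A$ be the left side of \eqref{second} and put $Q=\cyc\varphi([x,y],[z,u])$. Summing $\varphi([[x,y],u],z)=[x,y]\varphi(u,z)-u\varphi([x,y],z)$ cyclically gives the first equality in
\begin{equation}\label{AQ}
\cyc[x,y]\varphi(z,u)=A=Q.
\end{equation}
For the second, apply \eqref{cocycle} to the triple $([x,y],z,u)$, sum cyclically and use the Jacobi identity. Now apply \eqref{cocycle} to $([x,u],y,z)$ and sum cyclically. We obtain
$$0=Q+\cyc\varphi([[x,u],y]+[x,[y,u]],z)=Q+A.$$
Hence $A=Q=0$, and \eqref{AQ} shows that $\varphi(\cdot,u)$ is special.
\end{proof}

\begin{remark}\label{action}
For $x\in\g$ and $\varphi\in\B(\g,M)$, put
\begin{align*}
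(x\cdot\varphi)(u,v)&=x\varphi(u,v)-\varphi([x,u],v)-\varphi(u,[x,v])\\
&=v\varphi(u,x)-\varphi([x,u],v).
\end{align*}
The first expression is symmetric and the second is a derivation in $v$. Thus $x\cdot\varphi\in\B(\g,M)$.
\end{remark}

\section{A construction and the main result}\label{constr}

We now build symmetric biderivations out of $M_s$.

\begin{lemma}\label{der}
Let $N$ be a module with $JN=0$, and let $a_i\in\g$, $m_i\in N$ be finitely many elements with $\sum_ia_im_i=0$. Then $D(u)=\sum_ia_ium_i$ is a derivation.
\end{lemma}

\begin{proof}
We have $s(u,v,a)=[u,v]a+a[u,v]-uav+vau$. Hence
$$uD(v)-vD(u)=\sum_i(ua_iv-va_iu)m_i=[u,v]\sum_ia_im_i+D([u,v]).\qedhere$$
\end{proof}

For $a,b,u,v\in\g$, define
\begin{equation}\label{theta}
\theta_{a,b}(u,v)=uv[a,b]+u[v,[a,b]]+\omega(a,b,v)u\in I,
\end{equation}
where the last term is an element of $\g$.

\begin{proposition}\label{Theta}
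For all $a,b\in\g$ and every special derivation $D:\g\to M$, the formula
$$\Theta(a,b,D)(u,v)=uvD([a,b])+uD([v,[a,b]])+D(\omega(a,b,v)u)$$
defines an element of $\B(\g,M)$. In particular, $(u,v)\mapsto\theta_{a,b}(u,v)m$ belongs to $\B(\g,M)$ for every $m\in M_s$.
\end{proposition}

\begin{proof}
Since $\Theta(a,b,D)=\widehat D\circ\theta_{a,b}$, it suffices to show that $\theta_{a,b}$ induces a symmetric biderivation with values in $I/J$. As a function of $u$, the first two terms of \eqref{theta} form an inner derivation. The third is a derivation modulo $J$, by Lemma \ref{omega}(3) and Lemma \ref{der} applied to the relation $\cyc z[x,y]=0$ in $N=U/J$.

Put $c=[a,b]$. By Lemma \ref{omega}(1), $\omega(a,b,v)u-\omega(a,b,u)v=c[u,v]-[u,v]c$. Hence
$$\theta_{a,b}(u,v)-\theta_{a,b}(v,u)=u[v,c]+v[c,u]+c[u,v]=s(u,v,c)\in J.\qedhere$$
\end{proof}

In characteristic three these biderivations may all vanish on $M_s$, and we need a second construction.

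\begin{proposition}\label{three}
Suppose that $p=3$, $M^\g=0$ and $\B(\g,M)=0$. Then $M_s=0$.
\end{proposition}

\begin{proof}
All equalities between elements of $U$ in this proof are equalities of operators on $M_s$. By Proposition \ref{Theta}, $\theta_{a,b}(u,v)=0$. Since $vc+[v,c]=-\{v,c\}$ in characteristic three, this reads
$$u\{v,[a,b]\}=\omega(a,b,v)u.$$
The right side is alternating in $b,v$. Symmetrizing in these variables, we get $u[a,\{b,v\}]=0$ for all $u$. As $M^\g=0$, every operator $\{b,v\}$ commutes with $\g$. In particular, so does every square $a^2$.

Now put
$$\psi_a(u,v)=auav-uava-\{u,v\}a^2.$$
The identity $2(auav-uava)=\{a,u\}[a,v]+[a,u]\{a,v\}$ shows that $\psi_a$ is symmetric. For $m\in M_s$ we have
$$\psi_a(u,v)m=au(avm)-vu(a^2m)-u(ava+va^2)m,\qquad a(avm)-v(a^2m)=0.$$
By Lemma \ref{der}, $\psi_a(u,v)m$ is a derivation in $u$. It is thus a symmetric biderivation, so $\psi_a=0$. It follows that
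$$0=\psi_a(u,u)+\psi_u(a,a)=-4a^2u^2,$$
and polarization gives $\{a,b\}\{u,v\}=0$.

Suppose that $M_s\ne0$. Then the submodule $N$ of $M_s$ annihilated by all the $\{u,v\}$ is nonzero. On $N$ the elements of $\g$ anticommute, so $uv$ commutes with every $w\in\g$. But $uv=\frac12[u,v]$ on $N$, so it also anticommutes with $w$. Hence $uvwN=0$ for all $u,v,w$, which contradicts $M^\g=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be any Lie algebra over a field of characteristic $p\ne2$ and let $M$ be any $\g$-module.
\begin{enumerate}
\item[{\rm(1)}] If $\g$ is not perfect, then $\B(\g,M)\ne0$ if and only if $M_s\ne0$.
\item[{\rm(2)}] If $\g$ is perfect and $\B(\g,M)\ne0$, then $M_s\ne M^\g$. The converse holds if $p\ne3$, and also if $M^\g=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{nec}, every $\varphi\in\B(\g,M)$ takes its values in $M_s$. If $M_s=M^\g$, then $\varphi(\g',\g)=0$. This proves that both conditions are necessary.

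Conversely, assume that $\B(\g,M)=0$. If $\g$ is not perfect, then $M^\g=0$. Indeed, for a nonzero linear form $\lambda$ vanishing on $\g'$ and $m\in M^\g$, the map $(u,v)\mapsto\lambda(u)\lambda(v)m$ is a symmetric biderivation. Thus, for $p=3$, both statements follow from Proposition \ref{three}.

Let $p\ne3$. By Proposition \ref{Theta}, all the $\theta_{a,b}(u,v)$ annihilate $M_s$. From \eqref{theta} and the Jacobi identity,
$$\cyc\theta_{x,y}(u,z)=u\,s(x,y,z)+3\,\omega(x,y,z)u.$$
Lemma \ref{omega} then gives $\g''M_s=0$. If $\g$ is perfect, this says that $M_s=M^\g$.

Suppose that $\g$ is not perfect, so that $M^\g=0$. For $m\in M^{\g'}$, the map $(u,v)\mapsto uvm$ is a symmetric biderivation. It is therefore zero, and so is $m$. Thus $M^{\g'}=0$. For $v\in\g'$, the last two terms of \eqref{theta} annihilate $M_s$, so $uv[a,b]M_s=0$ for all $u,a,b\in\g$. Using $M^\g=0$ once and $M^{\g'}=0$ twice, we conclude that $M_s=0$.
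\end{proof}

\begin{remark}\label{cubic}
The exception in characteristic three does occur. Let $V(n)$ be the $\sll$-module of forms of degree $n$ in $X,Y$, with $e=X\partial_Y$, $f=Y\partial_X$ and $h=[e,f]$. The element $s(h,e,f)=h^2+2ef+2fe$ acts on $V(n)$ as the scalar $n(n+2)$. Take $p=3$, $\g=\sll$ and $M=V(3)$. Then $M_s=M$ and $M^\g=\langle X^3,Y^3\rangle$, but we claim that $\B(\g,M)=0$.

Grade $\g$ and $M$ by the usual integral weights, and let $D$ be a homogeneous special derivation of degree $k$. Then $kD(u)=uD(h)$, so $D$ is inner unless $k=\pm3$. If $k=3$, then $D(e)=0$, $D(f)=\beta X^2Y$ and $D(h)=\beta X^3$ for some scalar $\beta$. Since $0=\widehat D(s(h,e,f))=2\beta X^3$, we get $D=0$. The case $k=-3$ is symmetric. Thus all special derivations are inner.

Consequently, any $\varphi\in\B(\g,M)$ has the form $\varphi(u,v)=uF(v)$, with $F:\g\to W=\langle X^2Y,XY^2\rangle$ linear. The vectors $eF(h)=hF(e)$ and $fF(h)=hF(f)$ lie in $W$, which forces $F(h)=0$. As $h$ is injective on $W$, we get $F=0$.
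\end{remark}

\section{Description in the perfect case}\label{perf}

The next lemma recovers a symmetric biderivation on $\g''\times\g$ from the maps $\Theta(a,b,D)$.

\begin{lemma}\label{inv}
Let $\varphi\in\B(\g,M)$, let $\omega=\omega(x,y,z)$ and put $\varphi_\omega(u,v)=\varphi(\omega u,v)$. Then
\begin{equation}\label{adj}
\varphi(\omega u,v)=\cyc zu\,\varphi([x,y],v)=\varphi(u,\omega v).
\end{equation}
Moreover, $\varphi_\omega\in\B(\g,M)$ and
\begin{equation}\label{recover}
\varphi_\omega=\cyc\Theta(x,y,\varphi(z,\cdot)).
\end{equation}
\end{lemma}

\begin{proof}
The first equality in \eqref{adj} follows from Lemma \ref{omega}(3), because $\varphi(\cdot,v)$ is special. It gives
$$\varphi(\omega u,v)-\varphi(\omega v,u)=\cyc z\,\varphi([x,y],[u,v]),$$
which vanishes because $\varphi(\cdot,[u,v])$ is special. So $\varphi_\omega$ is symmetric, and it is clearly a derivation in $v$. The value at $(u,v)$ of the right side of \eqref{recover} is
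$$uv\cyc\varphi(z,[x,y])+u\cyc\varphi(z,[v,[x,y]])+\cyc\varphi(z,\omega(x,y,v)u).$$
The first two sums vanish by \eqref{cocycle} and \eqref{second}. By \eqref{adj} and Lemma \ref{omega}(2), the third equals $\cyc\varphi(\omega(x,y,v)z,u)=\varphi(\omega v,u)$.
\end{proof}

If $\g$ is perfect, the images of the operators $\omega(x,y,z)$ span $\g$. We therefore obtain a criterion which also covers the case left out of Theorem \ref{main}.

\begin{corollary}\label{exact}
Let $\g$ be perfect and $p\ne2$. Then $\B(\g,M)\ne0$ if and only if $\Theta(a,b,D)\ne0$ for some $a,b\in\g$ and some special derivation $D:\g\to M$.
\end{corollary}

Fix $M$ and put
$$\rr=\{u\in\g\ :\ \varphi(u,\g)=0\text{ for all }\varphi\in\B(\g,M)\}.$$
For the adjoint module, this is the symmetric biderivation radical of \cite{CYZ}. It is an ideal, since Remark \ref{action} gives $0=(x\cdot\varphi)(u,v)=-\varphi([x,u],v)$ for $u\in\rr$. We regard the elements of $\B(\g,M)$ as maps on $\bar\g=\g/\rr$.

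Let $\OO$ be the unital algebra of endomorphisms of $\bar\g$ generated by the operators $\omega(x,y,z)$. The span of these generators is stable under commutation with $\ad\,x$. Hence $\partial_xf=[\ad\,x,f]$ defines an action of $\g$, and of $\bar\g$, on $\OO$ by derivations.

\begin{lemma}\label{O}
The algebra $\OO$ is commutative. For $f\in\OO$ and $\varphi\in\B(\g,M)$, the map $\varphi_f(u,v)=\varphi(fu,v)$ belongs to $\B(\g,M)$. Moreover,
\begin{equation}\label{rankone}
(\partial_xf)y=(\partial_yf)x\qquad\text{for all }x,y\in\bar\g,\ f\in\OO.
\end{equation}
\end{lemma}

\begin{proof}
The assertion about $\varphi_f$ follows by repeated use of Lemma \ref{inv}. In particular, $\varphi(fu,v)=\varphi(u,fv)$. For $f,g\in\OO$, we get $\varphi(fgu,v)=\varphi(u,gfv)=\varphi(gfu,v)$ for all $\varphi,u,v$. Hence $fg=gf$.

Apply \eqref{cocycle} to $\varphi$ at $(x,y,fv)$ and to $\varphi_f$ at $(x,y,v)$, and subtract. The result is $\varphi((\partial_yf)v,x)=\varphi((\partial_xf)v,y)$. Thus $\varphi(v,(\partial_yf)x-(\partial_xf)y)=0$ for all $\varphi$ and $v$, which is \eqref{rankone}.
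\end{proof}

\begin{lemma}\label{unit}
Suppose that $\g$ is perfect and that $\bar\g$ is a finitely generated Lie algebra. Then $\bar\g$ is a finitely generated $\OO$-module, and there are finitely many $\omega_j=\omega(x_j,y_j,z_j)$ and $f_j\in\OO$ with $\sum_jf_j\omega_j=1$.
\end{lemma}

\begin{proof}
Since $\bar\g=\bar\g''$, we can choose finitely many $\omega_j$ such that $\sum_j\omega_j\bar\g$ contains a generating set of $\bar\g$. This sum is $\mathcal J\bar\g$, where $\mathcal J$ is the ideal of $\OO$ generated by the $\omega_j$. It is a subalgebra, because for $f,g\in\mathcal J$ identity \eqref{rankone} gives
$$[fu,gv]=g[fu,v]+(\partial_{fu}g)v=g[fu,v]+(\partial_vg)fu\in\mathcal J\bar\g.$$
Hence $\mathcal J\bar\g=\bar\g$. By Lemma \ref{omega}(2), $\omega_j\bar\g\subset\OO x_j+\OO y_j+\OO z_j$. So $\bar\g$ is a finitely generated faithful $\OO$-module, and Nakayama's lemma gives $\mathcal J=\OO$.
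\end{proof}

\begin{theorem}\label{descr}
Let $\g$ be a perfect Lie algebra over a field of characteristic $p\ne2$ and let $M$ be a $\g$-module. Suppose that the image of $\g$ in $\mathfrak{gl}(M)$ is finitely generated, as happens if $\g$ is finitely generated or $M$ is finite-dimensional. Then the symmetric biderivations of $\g$ with values in $M$ are exactly the finite sums
$$\varphi(u,v)=\sum_i\Big(uvD_i([a_i,b_i])+uD_i([v,[a_i,b_i]])+D_i(\omega(a_i,b_i,v)u)\Big),$$
where $a_i,b_i\in\g$ and the $D_i:\g\to M$ are special derivations.
\end{theorem}

\begin{proof}
These sums are symmetric biderivations by Proposition \ref{Theta}. If $u\in\g$ annihilates $M$, then \eqref{adj} gives $\varphi(u,\g'')=0$ for all $\varphi\in\B(\g,M)$, so $u\in\rr$. Hence $\bar\g$ is finitely generated. By Lemma \ref{unit}, every $\varphi\in\B(\g,M)$ satisfies $\varphi=\sum_j(\varphi_{f_j})_{\omega_j}$. Each summand has the required form by \eqref{recover}.
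\end{proof}

\section{Subalgebras of codimension one and finite-dimensional modules}\label{fin}

For a field extension $F$ of $\K$, we write $\g_F=F\otimes_\K\g$.

\begin{theorem}\label{codim}
For a finitely generated Lie algebra $\g$ over a field of characteristic $p\ne2$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $\B(\g,M)\ne0$ for some $\g$-module $M$;
\item[{\rm(2)}] $\g_F$ has a subalgebra of codimension one for some field extension $F$.
\end{enumerate}
If they hold and $\dim\g<\infty$, then $F$ can be taken finite over $\K$. If moreover $\g$ is perfect and $p>0$, then $M$ can be taken finite-dimensional with $M^\g=0$.
\end{theorem}

\begin{proof}
If $\g$ is not perfect, both conditions hold with $M=F=\K$. So let $\g$ be perfect.

Assume (1), so that $\bar\g\ne0$. Let $\mm$ be a maximal ideal of $\OO$, with quotient map $\chi:\OO\to F=\OO/\mm$. By Lemma \ref{unit} and Nakayama's lemma, $V=\bar\g/\mm\bar\g$ is a nonzero vector space over $F$. Write $\tilde y$ for the image of $y\in\g$ in $V$. By \eqref{rankone},
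\begin{equation}\label{inV}
\chi(\partial_xf)\tilde y=\chi(\partial_yf)\tilde x\qquad\text{for all }x,y\in\g,\ f\in\OO.
\end{equation}

Suppose first that $\chi\circ\partial_x\ne0$ for some $x$. Then \eqref{inV} shows that $V=F\tilde x$, and that every $\chi\circ\partial_y$ is an $F$-multiple of $\chi\circ\partial_x$. Extend $\chi$ and $\partial$ by $F$-linearity to $F\otimes_\K\OO$ and $\g_F$. The set $\{\xi\in\g_F:\chi\circ\partial_\xi=0\}$ has codimension one, and it is a subalgebra because $\partial_{[\xi,\eta]}=[\partial_\xi,\partial_\eta]$.

Suppose now that $\chi\circ\partial_x=0$ for all $x$. Then $\mm\bar\g$ is an ideal and $V$ is a perfect Lie algebra over $F$. By Lemma \ref{unit}, some $\omega(x,y,z)$ is not in $\mm$, so Lemma \ref{omega}(2) shows that $\tilde x,\tilde y,\tilde z$ span $V$. Hence $\dim_FV=3$. By Engel's theorem, some $\ad\,h$ is not nilpotent on $V$. Over a finite extension $F'$ of $F$ it has an eigenvector with nonzero eigenvalue, which together with $h$ spans a two-dimensional subalgebra. The inverse image of this subalgebra under the surjection $\g_{F'}\to F'\otimes_FV$ has codimension one. This proves (2). If $\dim\g<\infty$, then $\dim\OO<\infty$, and all these extensions are finite.

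Assume (2), and write $\g_F=\h\oplus Fz$ with $\h$ a subalgebra. Let $U_F$ be the enveloping algebra of $\g_F$. For $x,y\in\h$ and $w\in\g_F$, we have $[[x,y],w]\in\h$, since $\h$ acts by scalars on $\g_F/\h$. Therefore
$$s(x,y,w)=[[x,y],w]+w[x,y]+[y,w]x+[w,x]y\in U_F\h.$$
These elements span the values of $s$ on $\g_F$, and the left ideal that they generate is two-sided. So $J$ annihilates $N=U_F/U_F\h$. By the Poincar\'e--Birkhoff--Witt theorem, the powers of $z$ give a basis of $N$ over $F$, so $\g N\ne0$. Thus $M=N/N^\g$ is nonzero and $M_s=M$. Also $M^\g=0$, because $\g$ is perfect. Theorem \ref{main} gives $\B(\g,M)\ne0$.

Finally, let $p>0$, $\dim\g<\infty$ and $[F:\K]<\infty$. The operators $(\ad\,z)^{p^i}$, $i\ge1$, are linearly dependent. Hence some nonzero $c=\sum_{i\ge1}\lambda_iz^{p^i}$ is central in $U_F$. The module $N/cN$ is finite-dimensional and $z$ acts nontrivially on it, so we may use it in place of $N$.
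\end{proof}

\begin{remark}
Finite generation cannot be omitted. Let $R$ be the commutative algebra with basis $t^q$, $q\in\mathbb Q\cap(0,1]$, and product $t^qt^r=t^{q+r}$, taken to be zero if $q+r>1$. Then $\g=\sll\otimes R$ is perfect and every element of $\g_F$ is ad-nilpotent. A subalgebra of codimension one of $\g_F$ would be an ideal, so there is none. On the other hand, the last proof gives a nontrivial $\sll$-module $N$ annihilated by $s$. Then $N\otimes R$ is a nontrivial $\g$-module annihilated by $s$, and Theorem \ref{main} applies to its quotient by the invariants.
\end{remark}

We turn to modules of small dimension. We use Lie's theorem in the following form: over an algebraically closed field, a solvable Lie algebra of endomorphisms of a $d$-dimensional space is triangularizable if $p=0$ or $d<p$. The usual proof applies, as it only divides by positive integers at most $d$. The next argument is modelled on the proof of Cartan's criterion \cite[Chapter III]{Jac}.

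\begin{proposition}\label{solv}
Let $N$ be a $\g$-module of finite dimension $d$ with $JN=0$. If $p=0$ or $d<p-1$, then the image of $\g$ in $\mathfrak{gl}(N)$ is solvable.
\end{proposition}

\begin{proof}
We may assume that $\K$ is algebraically closed and that $\g\subset\mathfrak{gl}(N)$. Passing to the last term of the derived series, we may assume that $\g$ is perfect. Suppose that $\g\ne0$. Let $\h$ be a Cartan subalgebra, with generalized weight decompositions $N=\bigoplus N_\nu$ and $\g=\bigoplus\g_\alpha$, and put $d_\nu=\dim N_\nu$. By Lie's theorem, the weights $\nu$ are linear and vanish on $[\h,\h]$, and $\tr_{N_\nu}(hh')=d_\nu\nu(h)\nu(h')$ for $h,h'\in\h$.

The roots are differences of weights and $\g\ne\h$, so some weight is nonzero. Since $\g$ is perfect, $\h=[\h,\h]+\sum_{\alpha\ne0}[\g_\alpha,\g_{-\alpha}]$. Hence there are a root $\alpha\ne0$ and a weight $\mu$ that does not vanish on $\h_\alpha=[\g_\alpha,\g_{-\alpha}]$. Consider the maximal unbroken string of weights $\mu-r\alpha,\dots,\mu+q\alpha$. It has at most $d$ terms, since $p=0$ or $d<p$. Let $\lambda$ be its last term that does not vanish on $\h_\alpha$.

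For $e\in\g_\alpha$ and $f\in\g_{-\alpha}$, put $\tau_\nu=\tr_{N_\nu}(ef)$. Then $\tr_{N_\nu}(fe)=\tau_{\nu+\alpha}$, so $\tau_\nu-\tau_{\nu+\alpha}=d_\nu\nu([e,f])$. Descending from the end of the string, we get
$$\tr_{N_\lambda}(fe)=0,\qquad\tr_{N_\lambda}(ef)=d_\lambda\lambda([e,f]).$$
For $h\in\h$, take the trace on $N_\lambda$ of $0=s(h,e,f)=[h,e]f+[e,f]h+[f,h]e$. Dividing by $d_\lambda$, we obtain
$$\lambda([[h,e],f])=-\lambda(h)\lambda([e,f]).$$
For a suitable $f$, the form $e\mapsto\lambda([e,f])$ is nonzero. Thus $-\lambda(h)$ is an eigenvalue of $\ad\,h$ on $\g_\alpha$ for every $h$, and $\lambda=-\alpha$.

The same argument with $-\alpha$ in place of $\alpha$ shows that the first term of the string that does not vanish on $\h_\alpha$ is $\alpha$. Hence $-\alpha=\alpha+k\alpha$ for an integer $k$ with $0\le k\le d-1$. Then $k+2=0$ in $\K$, which is impossible if $p=0$ or $d+1<p$.
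\end{proof}

\begin{theorem}\label{small}
Let $\g$ be any Lie algebra and let $M$ be a module such that $M_s$ is finite-dimensional. Suppose that $p=0$, or that $p>2$ and $\dim M_s<p-1$. Then $\B(\g,M)\ne0$ if and only if $\g$ is not perfect and $M^{\g'}\ne0$.
\end{theorem}

\begin{proof}
By Proposition \ref{solv}, $\g$ acts on $M_s$ through a solvable Lie algebra. If $\g$ is perfect, then $M_s=M^\g$. In general, Lie's theorem shows that $M_s\ne0$ implies $M^{\g'}\ne0$, and the converse is clear. Now apply Theorem \ref{main}.
\end{proof}

For $p=0$ and $\g$ perfect and finite-dimensional, this recovers the theorem of \cite{BBO}. In odd characteristic, it gives the exact range in which that theorem persists.

\begin{corollary}\label{sharp}
Let $p>2$ and let $\g$ be perfect. If $\dim M<p-1$, then $\B(\g,M)=0$. If $\dim\g<p+2$, then every $A_{BD}$-structure on $\g$ is trivial. Both bounds are sharp over every field of characteristic $p$.
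\end{corollary}

\begin{proof}
The first assertion is part of Theorem \ref{small}. If $\g$ has a nontrivial $A_{BD}$-structure, the same theorem shows that the ideal $\g_s$ has dimension at least $p-1$. This ideal is proper, since $\g_s=\g$ would give $\g''=0$ by Lemma \ref{omega}. So $\g/\g_s$ is perfect and nonzero, and has dimension at least $3$. Hence $\dim\g\ge p+2$.

The simple $\sll$-module $V(p-2)$ has dimension $p-1$, and it is annihilated by $s$ by Remark \ref{cubic}. By Theorem \ref{main}, there is a nonzero $\varphi\in\B(\sll,V(p-2))$. As in \cite[Theorem 2.1]{BBO}, the formula $(x+m)\circ(x'+m')=\varphi(x,x')$ defines a nontrivial $A_{BD}$-structure on the perfect Lie algebra $\sll\ltimes V(p-2)$, of dimension $p+2$.
\end{proof}

We can now answer the question of Bre\v{s}ar and Zhao, in the form considered in \cite{BBO}, over every field.

\begin{corollary}
Let $\g$ be a nonzero finite-dimensional perfect Lie algebra over an arbitrary field $\K$. There is a finite-dimensional module $M$ with $M^\g=0$ and $\B(\g,M)\ne0$ if and only if either $p=2$, or $p>2$ and $\g$ has a subalgebra of codimension one over the algebraic closure of $\K$.
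\end{corollary}

\begin{proof}
For $p\ne2$, apply Theorems \ref{codim} and \ref{small}. For $p=2$, let $M$ be the quotient of $\g$ by its center, and let $\varphi$ be induced by the bracket.
\end{proof}

\section{The case of characteristic two}\label{two}

Let $p=2$. Every module homomorphism $\gamma:\g'\to M$ now gives a symmetric biderivation $\gamma([u,v])$. The discussion of $J$, $M_s$ and special derivations in Section \ref{gen} remains valid, as do \eqref{cocycle}, \eqref{AQ} and Remark \ref{action}. The condition $M_s=0$ again excludes all other symmetric biderivations, at least in finite dimension. We do not prove a converse.

\begin{proposition}
Let $\g$ be a finite-dimensional Lie algebra over a field of characteristic two, and let $M$ be any module with $M_s=0$. Then every $\varphi\in\B(\g,M)$ has the form $\varphi(u,v)=\gamma([u,v])$ for a module homomorphism $\gamma:\g'\to M$.
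\end{proposition}

\begin{proof}
Call a symmetric $k$-linear map $\g^k\to M$ a {\it $k$-derivation} if it is a derivation in each argument. Given a $k$-derivation $P$ with $k\ge3$, put
$$P^+(x,y,z,u,v_1,\dots,v_{k-2})=\cyc P([x,y],[z,u],v_1,\dots,v_{k-2}).$$
This map is alternating in $x,y,z,u$, and it is symmetric and a derivation in the $v_i$. It is also symmetric in $u,v_1$. Indeed, by \eqref{cocycle}, its difference with the map obtained by exchanging these two variables is $\cyc P([x,y],[u,v_1],z,v_2,\dots)$, and this vanishes by \eqref{cocycle} again. Hence $P^+$ is an alternating $(k+2)$-derivation.

If $P^+=0$, then \eqref{AQ} shows that $P$ is a special derivation in its first argument. It then takes its values in $M_s$, so $P=0$. Since $\g$ is finite-dimensional, the sequence $P,P^+,P^{++},\dots$ reaches zero. We conclude that $P=0$.

By Remark \ref{action}, the map
$$(x,u,v)\mapsto(x\cdot\varphi)(u,v)=x\varphi(u,v)+u\varphi(v,x)+v\varphi(x,u)$$
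is a $3$-derivation, so it vanishes. This means that $\varphi([x,u],v)=v\varphi(x,u)$. Since $M^\g\subset M_s=0$, the rule $\gamma([x,u])=\varphi(x,u)$ defines a linear map on $\g'$. For $c\in\g'$ it satisfies $\gamma([v,c])=\varphi(c,v)=v\gamma(c)$.
\end{proof}

\end{document}
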